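\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\distr}{\mathcal{D}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Almost}{\mathit{Almost}_1}
\newcommand{\Bounded}{\mathit{Bounded}_1}
\newcommand{\Pub}{\mathit{Pub}}
\newcommand{\Priv}{\mathit{Priv}}
\newcommand{\Qu}{\mathit{Qu}}
\newcommand{\FR}{\mathit{FR}}
\newcommand{\FM}{\mathit{FM}}
\newcommand{\IM}{\mathit{IM}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\ve}{\varepsilon}

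\begin{document}
\sloppy

\title{\bf The Power of Bounded Rationality in\\ Partial-observation Concurrent Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider concurrent stochastic games with parity objectives in which
player~1 observes the play only through signals and player~2 observes
everything. Almost-sure winning is undecidable in these games, and the known
remedy is to confine player~1 to finite automata whose memory the opponent can
follow. We characterize what finite memory can achieve. Call a strategy, with
arbitrary memory and precision, \emph{bounded} if after every history the
expected number of visits to each odd priority, before a larger priority
occurs, is at most a fixed constant. Our main result is that a bounded strategy
exists if and only if player~1 wins almost surely with an automaton of
exponential size that uses only uniform distributions and shows its memory to
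the opponent. We also prove that every almost-sure winning strategy of finite
Hankel rank is bounded. Hence private probabilistic memory and
finite-dimensional quantum memory are no more powerful than public memory, and
for all these classes the synthesis problem is EXPTIME-complete, although
verifying a given private-memory controller is undecidable. The situation is
reversed if the opponent has finite memory too. Private memory then helps, and
the synthesis problem becomes undecidable, already for coB\"uchi objectives and
a perfectly informed opponent.
\end{abstract}

\section{Introduction}

This paper asks which parity objectives a controller with limited observation
and limited resources can enforce with probability~1. We first describe the
model and what is known about it.

\smallskip\noindent{\em Concurrent games and partial observation.}
In a concurrent game two players repeatedly make simultaneous moves, and each
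pair of moves triggers a random transition on a finite set of states. Player~1
(she) is a controller and player~2 (he) is its environment. The specification
is a parity objective, to which every $\omega$-regular specification reduces.
A controller seldom sees the state, so we let player~1 see only her own moves
and a signal, while player~2 sees everything. These \emph{one-sided} games
include the concurrent games of~\cite{dAH00}, partially observable Markov
decision processes (POMDPs), and probabilistic $\omega$-automata.

\smallskip\noindent{\em Qualitative analysis.}
The basic question is whether player~1 can win almost surely. Under perfect
observation it is decidable, but winning strategies may need infinite memory
and arbitrarily small probabilities~\cite{dAH00}. Under partial observation it
is undecidable, even without an opponent~\cite{BBG08}.

\smallskip\noindent{\em Bounded rationality.}
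Chatterjee~\cite{Cha11} studied what remains possible when the resources of
player~1 are limited. He showed, among other things, that under perfect
observation a finite-memory almost-sure winning strategy can be replaced by a
uniform memoryless one. Under partial observation, the restriction to finite
memory restores decidability. The problem is EXPTIME-complete for
POMDPs~\cite{CCT16} and for one-sided games~\cite{CDNV14} (see
also~\cite{NV13}), and it is in 2EXPTIME when player~2 is partially informed
but knows more than player~1~\cite{CD14}. In these results on games the memory
is updated deterministically, so the opponent always knows its content.

Two questions lie behind this line of work. First, having finite memory is a
property of an implementation. Which property of \emph{behavior} does it
capture, and could another kind of bounded device do better? Second, what
changes when the opponent is bounded as well? We answer both for almost-sure
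winning.

\smallskip\noindent{\em Strategy classification.}
A finite memory that is updated at random can be \emph{public} (shown to the
opponent) or \emph{private}. Private memory generates more
behaviors~\cite{CDH10,MR22}, and it is known to help for winning with positive
probability~\cite{BGG17}. A controller could also keep a quantum register of
finite dimension. All these devices produce strategies of \emph{finite rank}:
their possible future behaviors span a finite-dimensional vector space.
Finally, we use a class that is defined without reference to any device. A
strategy is \emph{bounded} if, after every history, the expected number of
visits to each odd priority before the next larger priority is at most a fixed
constant. For a B\"uchi objective this says that the expected time to the next
accepting state is bounded. For a coB\"uchi objective it says that the expected
number of future rejecting visits is bounded.

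\smallskip\noindent{\em Our results.}
We prove the following.
\begin{enumerate}
\item If player~1 has a bounded strategy, then she wins almost surely with a
public finite-memory strategy that uses only uniform distributions, and
conversely. Exponential memory suffices, whatever the constant. To our
knowledge this characterization is new even for POMDPs and probabilistic
automata.

\item Every almost-sure winning strategy of finite rank is bounded. So private
and quantum memory of any finite size can be replaced by public memory of
exponential size. For each of these classes, and for bounded strategies, the
existence of an almost-sure winning strategy is EXPTIME-complete. In POMDPs the
collapse is also quantitative: finite-rank and finite-memory strategies achieve
the same value.

\item Suppose that player~2, still perfectly informed, is restricted to finite
memory. Then it is undecidable whether player~1 has a private finite-memory
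strategy that wins almost surely, already for coB\"uchi objectives. The memory
she needs has no computable bound. Thus \emph{weakening} the opponent turns an
EXPTIME-complete problem into an undecidable one.
\end{enumerate}
Write $\Pub$, $\Priv$, $\Qu$, $\FR$ and $\IM$ for the public, private, quantum,
finite-rank and general strategies, and $\FM$ for the finite-memory strategies
of player~2. Let $\Almost(X,Y,\Phi)$ be the winning set for objective $\Phi$
when player~1 uses class $X$ and player~2 uses class $Y$, and let
$\Bounded(\Phi)$ be the set from which a bounded strategy exists. Then
\[
\begin{array}{rcl}
\Bounded(\Phi) & = & \Almost(\Pub,\IM,\Phi) \;=\; \Almost(\Priv,\IM,\Phi)\\[0.5ex]
& = & \Almost(\Qu,\IM,\Phi) \;=\; \Almost(\FR,\IM,\Phi).
\end{array}
\]
This set is computable. It is contained in $\Almost(\IM,\IM,\Phi)$ and in
$\Almost(\Priv,\FM,\Phi)$, and neither of these two is computable.

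\smallskip\noindent{\em Comparison with~\cite{Cha11,CCT16,CDNV14}.}
The earlier proofs rest on the fact that a fixed finite-memory strategy leaves
a finite Markov chain or Markov decision process (MDP). We cannot start there.
A bounded strategy comes with no finite structure. A private-memory strategy
leaves the opponent with a POMDP, and whether it wins is undecidable
(Remark~\ref{rem-verify}). We use~\cite{CDNV14} only at the end, to decide the
public-memory problem. Boundedness resembles finitary winning~\cite{CHH09},
but it constrains expectations and not individual plays. Finite memory is
known to be nearly optimal for long-run averages in POMDPs~\cite{CSZ22}; that
result concerns a different objective and has no opponent.

\smallskip\noindent{\em Techniques.}
A bounded strategy yields a compact set of real vectors, which is a
partial-observation form of the Streett supermartingales of~\cite{AGR24}.
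Rounding these vectors to a grid could destroy the supermartingale inequality,
since tiny errors may recur forever. Instead, our controller preserves the
oldest values \emph{exactly}, and replaces the others by minimizing one
randomly chosen coordinate. The values are ordered by age, in the spirit of the
latest appearance record~\cite{GH82}. Finite rank is the classical Hankel rank
of weighted automata~\cite{CP71}, and we exploit it through convexity and
compactness. The undecidability proof builds on the secret commitments
of~\cite{BGG17}. We show that a chain of nested commitments can be forced to
follow the run of a counter machine.

\section{Definitions}

\subsection{Game structures}

For a finite set $X$ we write $\distr(X)$ for the probability distributions on
$X$, and $\Supp(\alpha)$ for the support of $\alpha\in\distr(X)$.

\medskip\noindent{\bf One-sided game structures.}
A \emph{game structure} $G=\langle S,A,B,C,\delta\rangle$ has a finite set $S$
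of states, finite sets $A$ and $B$ of moves for players~1 and~2, a finite set
$C$ of signals, and a transition function
$\delta:S\times A\times B\to\distr(C\times S)$. In a round that starts in state
$s$, the players simultaneously choose $a$ and $b$, and then a signal $c$ and a
next state $t$ are drawn with probability $\delta(s,a,b)(c,t)$. Player~1
observes only the letter $(a,c)$ of the alphabet $\Sigma=A\times C$. A POMDP is
a game structure with $|B|=1$.

\medskip\noindent{\bf Plays and beliefs.}
A \emph{play} is an infinite sequence $s_0a_1b_1c_1s_1a_2b_2c_2s_2\cdots$
generated in this way. A \emph{history} is a finite prefix that ends in a
state. A \emph{belief} is a nonempty set $\beta\subseteq S$. We put
\[
\Post(\beta,(a,c))=\{t\in S\mid \delta(s,a,b)(c,t)>0
\text{ for some } s\in\beta,\ b\in B\},
\]
and extend $\Post$ to words $w\in\Sigma^*$ by iteration.

\subsection{Strategies}

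A strategy of player~1 is a map $\sigma:\Sigma^*\to\distr(A)$. A strategy
$\tau$ of player~2 maps histories to $\distr(B)$. Together with an initial
state $s$ they define a probability measure $\Prb_s^{\sigma,\tau}$ on plays,
with expectation $\Ex_s^{\sigma,\tau}$.

\medskip\noindent{\bf Weights and residuals.}
The \emph{weight function} $f$ of $\sigma$ is given by $f(\epsilon)=1$ for the
empty word $\epsilon$, and $f(w\,(a,c))=f(w)\cdot\sigma(w)(a)$. A function
$f:\Sigma^*\to[0,1]$ is the weight function of some strategy exactly when
$f(\epsilon)=1$, the number $f(w\,(a,c))$ does not depend on $c$, and
$\sum_a f(w\,(a,c))=f(w)$. These conditions are preserved by convex
combinations and pointwise limits.

The probability of a history with observation $w$ is $f(w)$ times a factor that
does not depend on $\sigma$. We therefore identify a strategy with its weight
function. If $f,f_1,\dots,f_r$ are strategies and $f=\sum_i\lambda_if_i$ with
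real $\lambda_i$, then
\begin{equation}\label{eq-linear}
\Prb_s^{f,\tau}=\textstyle\sum_i\lambda_i\,\Prb_s^{f_i,\tau},
\end{equation}
because both sides are finite signed measures that agree on cylinders. If
$f(w)>0$, the \emph{residual} $f_w$ is the strategy $v\mapsto f(wv)/f(w)$. It
describes the behavior of $f$ after $w$. A word $w$ is \emph{consistent} with
$f$ and an initial belief $\beta_0$ if $f(w)>0$ and
$\Post(\beta_0,w)\neq\emptyset$.

\paragraph{Classification of strategies.}
We use the following classes for player~1.
\begin{enumerate}
\item \emph{(Private finite memory).} A \emph{controller} consists of a finite
set $M$ of memory states, an initial distribution on $M$, a move function
$M\to\distr(A)$, and an update function $M\times\Sigma\to\distr(M)$. It is
\emph{uniform} if its move distributions are uniform on their supports and each
update is a function of a uniform draw from a fixed finite set. In the class
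$\Priv$, player~2 does not see the memory.

\item \emph{(Public finite memory).} The class $\Pub$ has the same controllers,
but player~2 also sees the current and past memory states. He then faces a
finite MDP on $S\times M$.

\item \emph{(Quantum memory).} A strategy in $\Qu$ is given by a density
operator on $\mathbb{C}^d$, completely positive maps $E_a$ ($a\in A$) whose sum
preserves the trace, and trace-preserving completely positive maps $F_{a,c}$.
The weight of a word is the trace of the operator obtained by applying
$F_{a,c}\circ E_a$ for each of its letters $(a,c)$ in turn.

\item \emph{(Finite rank).} The \emph{rank} of $f$ is the dimension of the real
vector space spanned by the functions $v\mapsto f(wv)$, for $w\in\Sigma^*$. The
strategies of finite rank form the class $\FR$.
\end{enumerate}
A private controller is a quantum strategy that uses only diagonal operators.
For a quantum strategy, the function $v\mapsto f(wv)$ depends linearly on the
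Hermitian operator reached after $w$, so the rank is at most $d^2$. Hence
$\Priv\subseteq\Qu\subseteq\FR$.

A \emph{finite-memory} strategy of player~2 (class $\FM$) is defined like a
controller, except that its update function reads both moves, the signal and
the new state. For either player, $\IM$ is the class of all strategies.

\subsection{Objectives}

A priority function $p:S\to\Nats$ defines the \emph{parity objective} $\Phi$.
It consists of the plays in which the largest priority seen infinitely often is
even. CoB\"uchi objectives are those with priorities in $\{0,1\}$. Let $O$ be
the set of odd priorities of $p$, which we assume to be nonempty. For $e\in O$
and a play with states $s_0,s_1,\dots$, let
\[
N_e=\bigl|\{j\geq1\mid p(s_j)=e \text{ and } p(s_i)\leq e
\text{ for all } 1\leq i\leq j\}\bigr|.
\]
We call the rounds $j$ in this set the \emph{counted visits}. A play violates
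$\Phi$ if and only if $N_e=\infty$ on one of its suffixes for some $e\in O$.

\subsection{Winning modes}

Let $\beta_0$ be a belief and $f$ a strategy of player~1.
\begin{description}
\item[Almost.] The strategy $f$ \emph{wins almost surely} from $\beta_0$
against a class $Y$ if $\Prb_s^{f,\tau}(\Phi)=1$ for all $s\in\beta_0$ and
$\tau\in Y$. When $Y$ is not mentioned it is $\IM$. We write
$\Almost(X,Y,\Phi)$ for the set of beliefs from which some strategy in $X$ wins
almost surely against $Y$.

\item[Bounded.] The strategy $f$ is \emph{bounded} from $\beta_0$ if there is a
constant $K$ such that $\Ex_s^{f_w,\tau}[N_e]\leq K$ for all consistent $w$,
all $s\in\Post(\beta_0,w)$, all $e\in O$ and all $\tau$. We write
$\Bounded(\Phi)$ for the set of beliefs from which a bounded strategy exists.
\end{description}

An \emph{end component} of a finite MDP is a nonempty set of vertices, each
with a nonempty set of moves, such that these moves never leave the set and
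make it strongly connected. We rely on the following known results.

\begin{theorem}\label{theo-known}
The following hold.
\begin{enumerate}
\item \emph{\cite{CY95,dA97}} In a finite MDP, some strategy violates a parity
objective with positive probability if and only if an end component with odd
largest priority is reachable. This depends only on the supports of the
transitions.

\item \emph{\cite{CDNV14}} In one-sided games with parity objectives, it can be
decided in EXPTIME whether player~1 has an almost-sure winning finite-memory
strategy with deterministic moves and deterministic updates.

\item \emph{\cite{CDHR07}} Almost-sure reachability in one-sided games is
EXPTIME-hard, and controllers with deterministic updates suffice for it.

\item \emph{\cite{BBG08,CCT16}} For POMDPs with parity objectives, the
existence of an almost-sure winning strategy is undecidable. It is decidable
whether some controller wins almost surely, and whether some controller wins
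with positive probability.
\end{enumerate}
\end{theorem}

\section{Bounded and Finite-rank Strategies}

In this section player~2 is unrestricted. We first turn a bounded strategy into
a public controller, and then show that winning strategies of finite rank are
bounded. We fix $G$, $p$ and $\beta_0$, and put $I=S\times O$ and $N=|I|$.

\subsection{Bounded strategies}

\noindent{\bf Certificates.}
Fix $K\geq0$. A \emph{vector} is a pair $q=(\beta,V)$ of a belief $\beta$ and a
function $V:\beta\times O\to[0,K]$. The vectors form a finite disjoint union of
cubes, and we give them this topology. A \emph{step} for $q$ consists of a
distribution $\alpha\in\distr(A)$ and of \emph{successor} vectors
$q_{a,c}=(\Post(\beta,(a,c)),V_{a,c})$, one for each $a\in\Supp(\alpha)$ and
$c\in C$ with $\Post(\beta,(a,c))\neq\emptyset$. We require that for all
$(s,e)\in\beta\times O$ and all $b\in B$,
\begin{equation}\label{eq-step}
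V(s,e)\;\geq\;\sum_{(a,c,t):\ p(t)\leq e}
\alpha(a)\,\delta(s,a,b)(c,t)\,\bigl(\mathbf{1}_{p(t)=e}+V_{a,c}(t,e)\bigr).
\end{equation}
The sum ranges over the \emph{outcomes} of $(s,b)$, that is, the triples
$(a,c,t)$ with $\alpha(a)\,\delta(s,a,b)(c,t)>0$. A \emph{certificate} is a set
$Q$ of vectors, one of which has belief $\beta_0$, such that every $q\in Q$ has
a step whose successors are all in $Q$.

\begin{lemma}\label{lem-cert}
If $\beta_0\in\Bounded(\Phi)$, then there is a compact certificate.
\end{lemma}
\begin{proof}
Let $f$ be bounded with constant $K$. For consistent $w$ let
$q_w=(\Post(\beta_0,w),V_w)$, where
$V_w(s,e)=\sup_\tau\Ex_s^{f_w,\tau}[N_e]$. Take for $\alpha$ the distribution
that $f$ plays after $w$, and take the successors $q_{w(a,c)}$. Player~2 can
play $b$, observe the outcome, and continue with a strategy that comes
arbitrarily close to the supremum for that outcome. This
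gives~(\ref{eq-step}), so the vectors $q_w$ form a certificate.

The closure of a certificate is compact, and we claim that it is again a
certificate. Let $q^n\to q$, where the $q^n$ belong to the certificate and have
the same belief. Pass to a subsequence along which the distributions $\alpha^n$
of their steps converge to some $\alpha$, and along which the successors
$q^n_{a,c}$ converge for all $a\in\Supp(\alpha)$. In~(\ref{eq-step}) for $q^n$,
delete the terms with $a\notin\Supp(\alpha)$, which are nonnegative, and take
the limit. We obtain a step for $q$ with successors in the closure.
\end{proof}

We use~(\ref{eq-step}) only through the following consequence.

\begin{lemma}[Basic flatness principle]\label{lem-flat}
Consider a step for $(\beta,V)$, a pair $(s,e)\in\beta\times O$ and a move $b$.
Suppose that every outcome $(a,c,t)$ of $(s,b)$ satisfies $p(t)\leq e$ and
$V_{a,c}(t,e)\geq V(s,e)$. Then every outcome satisfies $p(t)<e$ and
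$V_{a,c}(t,e)=V(s,e)$.
\end{lemma}
\begin{proof}
The right side of~(\ref{eq-step}) is an average, with positive weights, of
numbers that are at least $V(s,e)$. So each of these numbers equals $V(s,e)$.
\end{proof}

\smallskip\noindent{\bf Strategy construction.}
Fix a compact certificate $Q$ and one step for each of its vectors. A memory
state of our controller is a pair $(q,\Lambda)$, where $q=(\beta,V)\in Q$ and
$\Lambda$ lists the values taken by $V$, without repetition. Older values come
first in the list, and $|\Lambda|\leq N$.

A \emph{request} is a triple $(\beta,\pi,i)$, where $\beta$ is a belief, $\pi$
is a partial map from $\beta\times O$ to $\{1,\dots,N\}$, and $i\in I$. There
are at most $R=N(N+2)^N$ requests. Let $\Lambda=(\lambda_1,\dots,\lambda_j)$ be
a list of distinct reals, and let $(\beta,\pi,i)$ be a request such that the
range of $\pi$ is $\{1,\dots,j\}$. The set
\[
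F(\Lambda,\beta,\pi)=\{(\beta,V)\in Q\mid V(i')=\lambda_{\pi(i')}
\text{ for all $i'$ in the domain of $\pi$}\}
\]
is compact. If it is nonempty, we choose in it a vector $q=(\beta,V)$ that
minimizes $V(i)$; if $i\notin\beta\times O$, any vector will do. We extend
$\Lambda$ to a list $\Lambda^*$ by appending the remaining values of $V$,
beginning with $V(i)$ if it is one of them. These choices are made once and for
all, and they define a memory state
$\Out(\Lambda,\beta,\pi,i)=(q,\Lambda^*)$.

The controller starts in $\Out(\Lambda,\beta_0,\pi,i)$ with $\Lambda$ and $\pi$
empty and some fixed $i$. In memory state $(q,\Lambda)$ it plays uniformly on
the support of the distribution in the step of $q$. After observing $(a,c)$ it
proceeds as follows.
\begin{enumerate}
\item Let $(\beta',V')=q_{a,c}$. Let $\Lambda'$ be the longest prefix of
$\Lambda$ all of whose entries are values of $V'$.
\item For each $i'$ such that $V'(i')$ occurs in $\Lambda'$, let $\pi(i')$ be
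its position in $\Lambda'$. Note that $(\beta',V')\in F(\Lambda',\beta',\pi)$.
\item Draw $i\in I$ uniformly and move to $\Out(\Lambda',\beta',\pi,i)$.
\end{enumerate}
If $q_{a,c}$ is not defined, then $(a,c)$ cannot be observed, and we leave the
memory unchanged. By construction, the new memory state
$((\beta',V''),\Lambda'')$ has two properties.
\begin{description}
\item[(U1)] The list $\Lambda'$ is a prefix of $\Lambda''$, and
$V''(i')=V'(i')$ whenever $V'(i')$ occurs in $\Lambda'$.
\item[(U2)] If the drawn index $i$ lies in $\beta'\times O$, then
$V''(i)\leq V'(i)$, and $V''(i)$ is among the first $|\Lambda'|+1$ entries of
$\Lambda''$.
\end{description}

\begin{lemma}\label{lem-finite}
The controller reaches at most $(1+R)^{N+1}$ memory states.
\end{lemma}
\begin{proof}
Let $L_\ell$ be the set of prefixes of length at most $\ell$ of the lists in
reachable memory states, so $|L_0|=1$. Take a prefix $\Gamma$ of length
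$\ell\geq1$, and consider the first moment at which $\Gamma$ appears as a
prefix along some run of the controller. The memory state at that moment is
$\Out(\Lambda',\beta',\pi,i)$, where $\Lambda'$ is empty or a prefix of the
previous list. We have $|\Lambda'|<\ell$, since otherwise $\Gamma$ would be a
prefix of $\Lambda'$ and would have appeared earlier. So $\Gamma$ is determined
by an element of $L_{\ell-1}$ and a request. Hence
$|L_\ell|\leq(1+R)|L_{\ell-1}|$ and $|L_N|\leq(1+R)^N$. Finally, every
reachable memory state is determined by an element of $L_N$ and a request.
\end{proof}

\begin{lemma}\label{lem-wins}
The controller wins almost surely from $\beta_0$, even if its memory is public.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-finite}, player~2 faces a finite MDP. Its reachable vertices
have the form $(s,(\beta,V),\Lambda)$ with $s\in\beta$. Suppose that it has a
reachable end component $\mathcal{E}$ whose largest priority $e$ is odd. Define
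the \emph{height} of a vertex as the pair formed by the value $V(s,e)$ and the
position of this value in $\Lambda$. Order heights lexicographically, and let
$(v,k)$ be the least height in $\mathcal{E}$.

Consider a vertex $(s,(\beta,V),\Lambda)$ of $\mathcal{E}$ of height $(v,k)$,
and a move $b$ of $\mathcal{E}$ at this vertex. For every outcome $(a,c,t)$ of
$(s,b)$ and every draw $i\in I$, the next vertex is in $\mathcal{E}$. In
particular $p(t)\leq e$. By (U2), the draw $i=(t,e)$ leads to a vertex with
value at most $V_{a,c}(t,e)$. By the minimality of $v$ we get
$V_{a,c}(t,e)\geq v$. So Lemma~\ref{lem-flat} applies, and every outcome
satisfies
\[
p(t)<e \qquad\text{and}\qquad V_{a,c}(t,e)=v .
\]

Fix an outcome, and let $\Lambda'$ be the prefix kept by the update. Suppose
that $|\Lambda'|<k$. The entry of $\Lambda$ at position $|\Lambda'|+1$ is not a
value of $V_{a,c}$, whereas the entry $v$ at position $k$ is. Therefore
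$|\Lambda'|+1<k$. By (U2), the draw $i=(t,e)$ then leads to a vertex with value
at most $v$ and position less than $k$, which contradicts minimality. Hence
$|\Lambda'|\geq k$. By (U1), the next vertex has height $(v,k)$ for every draw.

We have shown that in $\mathcal{E}$ all successors of a vertex of height
$(v,k)$ have height $(v,k)$ and priority less than $e$. Since $\mathcal{E}$ is
strongly connected, all its vertices have priority less than $e$. This is a
contradiction, and the lemma follows from Theorem~\ref{theo-known} (part~1).
\end{proof}

\subsection{Finite-rank strategies}

The residuals of a finite-rank strategy are in general infinitely many, and
they may play moves with arbitrarily small positive probabilities. The
following lemma shows that their limits still win, and derives a uniform bound
from this.

\begin{lemma}\label{lem-rank}
A strategy of finite rank that wins almost surely from $\beta_0$ is bounded
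from $\beta_0$.
\end{lemma}
\begin{proof}
Let $f$ be the strategy, and let $\mathcal{H}$ be the finite-dimensional space
spanned by its residuals. Choose a basis of $\mathcal{H}$ that consists of
residuals, and let $\|\cdot\|$ be the $\ell_1$ norm of the coordinates in this
basis. By~(\ref{eq-linear}), for all strategies $g,g'\in\mathcal{H}$, all $s$
and $\tau$, and all events $Z$,
\begin{equation}\label{eq-lip}
\bigl|\Prb_s^{g,\tau}(Z)-\Prb_s^{g',\tau}(Z)\bigr|\leq\|g-g'\| .
\end{equation}
For a belief $\beta$, let $\mathcal{P}_\beta$ be the closed convex hull in
$\mathcal{H}$ of the residuals $f_w$ with $w$ consistent and
$\Post(\beta_0,w)=\beta$. Its elements are strategies. They are bounded in the
supremum norm, so $\mathcal{P}_\beta$ is compact.

\smallskip\noindent{\bf Claim 1.}
\emph{Every $g\in\mathcal{P}_\beta$ wins almost surely from $\beta$.}

Let $w$ be consistent and $s\in\Post(\beta_0,w)$. Player~2 can bring about,
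with positive probability, a history that has observation $w$ and ends in $s$.
He can then continue with any strategy. Since $f$ wins almost surely, so does
$f_w$ from $s$. The claim extends to convex combinations by~(\ref{eq-linear}),
and to their limits by~(\ref{eq-lip}).

\smallskip\noindent{\bf Claim 2.}
\emph{If $g\in\mathcal{P}_\beta$, $g((a,c))>0$ and
$\beta'=\Post(\beta,(a,c))\neq\emptyset$, then
$g_{(a,c)}\in\mathcal{P}_{\beta'}$.}

If $g$ is a convex combination of residuals $f_w$, then $g_{(a,c)}$ is a convex
combination of those $f_{w(a,c)}$ for which $f(w\,(a,c))>0$. The claim extends
to limits, because $g\mapsto g_{(a,c)}$ is continuous where $g((a,c))>0$.

\smallskip
Call $x=(s,\beta,g)$ a \emph{configuration} if $s\in\beta$ and
$g\in\mathcal{P}_\beta$. The configurations form a compact set. By Claim~2,
when the game is played from a configuration, the current state, belief and
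residual always form a configuration, and player~2 knows it. Fix $e\in O$ and
put
\[
u_k(s,\beta,g)=\sup_\tau\Prb_s^{g,\tau}(N_e\geq k).
\]
The functions $u_k$ are nonincreasing in $k$, and by~(\ref{eq-lip}) they are
1-Lipschitz in $g$. So they converge \emph{uniformly} to a function $u$.

\smallskip\noindent{\bf Claim 3.} \emph{The function $u$ is identically $0$.}

Let $T_j$ be the round of the $j$-th counted visit, with $T_j=\infty$ if there
is none, and let $x_j$ be the configuration at that time. Given a configuration
$x$ and $\eta>0$, choose $k$ with $u_k\leq u+\eta/2$ everywhere. Then choose a
strategy of player~2 under which, from $x$, the event $N_e\geq k+1$ has
probability at least $u(x)-\eta/2$. Conditioning on the history up to $T_1$
shows that this probability is at most
$\Ex[\mathbf{1}_{T_1<\infty}\,u_k(x_1)]$. Hence
\[
\Ex[\mathbf{1}_{T_1<\infty}\,u(x_1)]\geq u(x)-\eta .
\]
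Let player~2 start with such a strategy for error $\eta/2$. After the $j$-th
counted visit, let him switch to such a strategy for the configuration $x_j$
and error $\eta/2^{j+1}$. By induction,
$\Ex[\mathbf{1}_{T_j<\infty}\,u(x_j)]\geq u(x)-\eta$ for all $j$. As $u\leq1$,
the event $N_e=\infty$ has probability at least $u(x)-\eta$. Plays in this
event violate $\Phi$, so Claim~1 gives $u(x)\leq\eta$. Since $\eta$ was
arbitrary, the claim follows.

\smallskip
By uniform convergence there is a $k$ with $u_k\leq1/2$ everywhere.
Conditioning on every $k$-th counted visit shows that, from every configuration
and for every $\tau$, the event $N_e\geq jk$ has probability at most $2^{-j}$.
So $\Ex[N_e]\leq2k$. The largest of these constants, over $e\in O$, witnesses
that $f$ is bounded.
\end{proof}

\medskip\noindent{\bf Characterization of the $\Bounded(\Phi)$ set.}
We can now state the main result.

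\begin{theorem}\label{theo-main}
For every one-sided game structure and every parity objective $\Phi$, the
following hold, where $N=|S|\cdot|O|$.
\begin{enumerate}
\item The sets $\Bounded(\Phi)$ and $\Almost(X,\IM,\Phi)$, for
$X\in\{\Pub,\Priv,\Qu,\FR\}$, are all equal.

\item From every belief in this set, player~1 wins almost surely with a uniform
public controller that has $2^{O(N^2\log(N+1))}$ memory states.

\item Deciding whether a belief belongs to this set is EXPTIME-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem-cert}, \ref{lem-finite} and~\ref{lem-wins}, every belief in
$\Bounded(\Phi)$ has a controller as in part~2. A controller that wins with
public memory also wins with private memory, and
$\Priv\subseteq\Qu\subseteq\FR$. Lemma~\ref{lem-rank} closes the cycle of
inclusions. This proves parts~1 and~2.

The lower bound in part~3 follows from Theorem~\ref{theo-known} (part~3). For
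the upper bound we build a game $G^\circ$ of polynomial size. It begins with a
random choice of a state in $\beta_0$, and it simulates each round of $G$ in
three stages.
\begin{enumerate}
\item[(a)] Player~2 chooses $b$, which is stored in the state.
\item[(b)] Player~1 goes through the moves $a\in A$ in a fixed order and
answers yes or no to each. After a yes, the move $a$ replaces her stored move
with probability $1/2$, or with probability~1 if none is stored yet.
\item[(c)] If she has no stored move, the play enters a losing sink. Otherwise
$\delta$ is applied to the stored moves, and $i\in I$ is drawn uniformly.
\end{enumerate}
Player~1 observes how far the simulation of the round has progressed, and in
stage~(c) she observes $(a,c,i)$. The auxiliary states have priority~0.

The controller of Lemma~\ref{lem-wins} gives a finite-memory strategy in
$G^\circ$ with deterministic moves and updates: it answers yes to the moves in
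its current support, and takes $i$ from its observation. The supports of the
transitions of a simulated round are unchanged, so this strategy wins almost
surely by Theorem~\ref{theo-known} (part~1). Conversely, an almost-sure winning
strategy of this kind in $G^\circ$ gives a winning controller in $G$. The
controller draws its move from the distribution induced by the answers, and
draws $i$ itself. So Theorem~\ref{theo-known} (part~2), applied to $G^\circ$,
decides membership.
\end{proof}

\begin{remark}\label{rem-verify}
It is undecidable whether a \emph{given} private controller wins almost surely.
This is a standard consequence of the undecidability of the value~1 problem for
probabilistic automata~\cite{GO10}. Let player~2 send letters as signals, and
let the controller run a probabilistic automaton on them. After a special
letter $\#$, the controller announces whether the automaton accepts, and
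restarts it. Acceptance causes one visit to priority~1, rejection leads to an
absorbing state, and all other priorities are~0. Player~2 can win with positive
probability exactly when there are words accepted with probability arbitrarily
close to~1. Thus Theorem~\ref{theo-main} cannot be obtained by bounding the
size of private controllers and checking them one by one.
\end{remark}

\smallskip\noindent{\bf Values in POMDPs.}
In the absence of an opponent, the collapse extends to the quantitative
analysis.

\begin{corollary}\label{cor-pomdp}
In a POMDP with a parity objective $\Phi$, the supremum of $\Prb_s^f(\Phi)$
over finite-rank strategies $f$ equals the supremum over controllers.
\end{corollary}
\begin{proof}
Let $f$ have finite rank, and write $\val(t,g)=\Prb_t^g(\Phi)$. The closure
$\mathcal{P}$ of the set of residuals of $f$ is compact and consists of
finite-rank strategies. By~(\ref{eq-lip}), $\val(t,\cdot)$ is continuous on
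$\mathcal{P}$. For every belief $\beta\notin\Bounded(\Phi)$,
Theorem~\ref{theo-main} gives
$\max_{g\in\mathcal{P}}\min_{t\in\beta}\val(t,g)<1$. So there is an $\eta>0$
such that, for every residual $g$, the set
$W(g)=\{t\mid\val(t,g)\geq1-\eta\}$ is empty or belongs to $\Bounded(\Phi)$.

Let $s_n$ and $w_n$ be the state and the observation after $n$ rounds. By
L\'evy's zero-one law, $\val(s_n,f_{w_n})$ converges almost surely to the
indicator of $\Phi$. Hence, given $\ve>0$, for large $n$ the event
$s_n\in W(f_{w_n})$ has probability at least $\Prb_s^f(\Phi)-\ve$. A controller
can follow $f$ for $n$ rounds and then, if $W(f_{w_n})$ is nonempty, switch to
an almost-sure winning controller for this belief.
\end{proof}

\section{Finite-memory Opponents}

We now bound the rationality of both players. Against a public controller this
changes nothing, because player~2 faces a finite MDP and needs no memory there.
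Against a private controller it does matter. Two finite-memory strategies
induce a finite Markov chain, and player~1 wins almost surely exactly when the
largest priority of every reachable recurrent class is even.

\begin{example}[$\Almost(\Priv,\IM,\Phi)\subsetneq\Almost(\Priv,\FM,\Phi)$]
We take the B\"uchi game of~\cite{dAH00}, which also appears in~\cite{Cha11},
and exchange the players. There are three states $s$, $t$ and $\top$, and the
signal is the new state. At $s$, player~1 waits or throws, and player~2 hides
or runs. The pair (wait, hide) stays at $s$, the pair (throw, run) leads to the
absorbing state $\top$, and the other two pairs lead to $t$. From $t$ the play
returns to $s$. The state $t$ has priority~1 and the others have priority~0. An
unrestricted player~2 wins with probability arbitrarily close to~1~\cite{dAH00}.

Consider a controller with two modes. When \emph{armed} it plays both moves
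uniformly, and when \emph{asleep} it waits. If it is asleep and the signal is
$s$, it stays asleep. In every other case it draws a new mode uniformly.

Suppose that against some finite-memory opponent a reachable recurrent class
contains $t$. Then the class contains the armed mode. Any path in the class can
be replayed with the controller armed throughout, so every pair of a state and
an opponent memory state in the class also occurs with the armed mode. As
$\top$ is not in the class, the opponent never runs at $s$. But then the
controller falls asleep at $s$ forever, a contradiction. So the controller wins
almost surely against all finite-memory opponents.
\end{example}

In the example, the armed mode deters a move, and the controller then commits
in secret to a smaller set of behaviors, which is safe once that move has been
deterred. We now force a long chain of such commitments. Since each commitment
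can only remove behaviors, we need a machine model whose configurations only
grow.

\medskip\noindent{\bf Forward machines.}
The \emph{type} of $x\in\Nats^k$ consists of the partition of $\{1,\dots,k\}$
into classes of equal coordinates, together with the parity of each class. A
\emph{forward machine} with $k$ \emph{heads} is a map $P$ from types to
$\{1,\dots,k\}\cup\{\acc,\rej\}$. We write $P(x)$ for its value on the type of
$x$, and $\mathbf{e}_h$ for the $h$-th unit vector. The run of the machine
starts at $x^0=0$, and $x^{i+1}=x^i+\mathbf{e}_h$ if $P(x^i)=h$. The machine
\emph{accepts} or \emph{rejects} if its run reaches some $x^n$ with
$P(x^n)=\acc$ or $P(x^n)=\rej$, respectively. Vectors are compared
coordinatewise.

\begin{lemma}\label{lem-machine}
No decidable set contains all accepting forward machines and no rejecting one.
\end{lemma}
\begin{proof}
The same statement holds for deterministic two-counter machines that start with
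empty counters, since these simulate Turing machines~\cite{Min67}. We simulate
a two-counter machine by a forward machine.

Each counter is the difference of two heads. Increments and decrements advance
one of the two, and a zero test is an equality test. We may assume that the
control graph has no self-loops, and we use one more head for each edge, to
count its traversals. For a vertex $v$, add up the heads of the edges incident
with $v$, and add~1 if $v$ is the initial vertex. The current vertex is the
only one for which this sum is odd, so it is determined by the type.

It remains to advance only one head at a time. An instruction ``advance head
$h$ and go to $v'$'' is split using two new control vertices $v_0$ and $v_1$.
The machine first moves to $v_r$, where $r$ is the parity of $x_h$. At $v_r$ it
advances $h$ if $x_h$ has parity $r$, and otherwise it moves to $v'$.
\end{proof}

\smallskip\noindent{\bf The game $G_P$.}
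Fix a forward machine $P$. The moves of player~1 are \emph{pass} and, for each
head $g$, \emph{probe $g$}. The moves of player~2 are the sets of heads. The
signals are \emph{quiet} and, for each head $g$, \emph{alarm $g$}. A probe
always produces the signal quiet. A play is cut into \emph{blocks}: a block
ends with the first round in which player~1 probes or receives an alarm. The
rounds of each block are numbered from~0.

The game has an initial state $s_0$, an absorbing state $\top$, and a set of
states called a \emph{track} for each type $\theta$ with $P(\theta)\neq\acc$.
At $s_0$, a pass produces a uniformly random signal. The play stays at $s_0$
during a block. When the block ends, it either stays at $s_0$ or enters one of
the tracks, with all these options equally likely. Player~1 is not told which
option was taken.

Consider a block in track $\theta$. Let $x_g$ be the first round of the block
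in which the move of player~2 contains $g$; we say that he \emph{marks} $g$ in
that round. Put
\[
y=x+\mathbf{e}_h \text{ if } P(\theta)=h,
\qquad\qquad y=x \text{ if } P(\theta)=\rej .
\]
The state stores $\theta$, the parity of the round number, and the set of heads
marked earlier in the block. Together with the current move of player~2, this
determines in round $j$ whether $x_g\leq j$ and whether $y_g\leq j$. Round $j$
is resolved by the first of the following rules that applies.
\begin{enumerate}
\item Suppose that the set of heads marked in this round is nonempty, and is
not a class of $\theta$ with the parity of $j$. Then the play moves to $\top$,
with signal quiet.
\item Suppose that player~1 probes $g$. If $j<x_g$, the play moves to $\top$.
Otherwise the block ends, and it is \emph{penalized} if $j<y_g$.
\item Suppose that player~1 passes. Then the signal is drawn uniformly from
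quiet and the alarms $g$ with $y_g\leq j$.
\end{enumerate}
In addition, if $P(\theta)=\rej$, then every completed block in track $\theta$
is penalized. Each track has two \emph{start states}, which are used only in
round~0. A block that follows a penalized block begins in the start state of
priority~1, and any other block begins in the start state of priority~0. All
remaining states have priority~0. So player~1 wins if only finitely many blocks
are penalized.

Intuitively, player~2 presents a configuration $x$ of the machine in each
block. Early probes deter configurations that are too large. Penalties force
player~1 to give up the probes before $y$, so that her earliest probes move
from one configuration to the next.

\begin{lemma}\label{lem-accept}
If $P$ accepts, then some private controller wins almost surely from $\{s_0\}$
against all finite-memory strategies of player~2.
\end{lemma}
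\begin{proof}
Let $x^0\leq\dots\leq x^n$ be the run of $P$. The controller keeps a
\emph{mode} $i\in\{0,\dots,n\}$, initially~0, and counts the rounds of the
current block up to $n$. This suffices because all coordinates in the run are
at most $n$. In mode $i$ and round $j$, it chooses uniformly among pass and the
probes $g$ with $x^i_g\leq j$. The mode changes only at the end of a block. If
the block ends with alarm $g$ in round $j$, let $i'$ be the largest
$\ell\leq i$ with $x^\ell_g\leq j$; if it ends with a probe, let $i'=i$. The
new mode is drawn uniformly from $\{i',\dots,n\}$.

Fix a finite-memory strategy of player~2. Suppose that the induced Markov chain
has a reachable recurrent class $\mathcal{C}$ that contains a state of
priority~1. Then $\mathcal{C}$ lies in a single track $\theta$, and $\top$
cannot be reached from it. Let $i$ be the least mode in $\mathcal{C}$, and put
$z=x^i$. We write $(s,\ell,\nu)$ for the vertex of the chain with start state
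$s$, mode $\ell$ and opponent memory $\nu$.

\smallskip\noindent\emph{Replay.}
If $(s,\ell,\nu)\in\mathcal{C}$, then $(s,i,\nu)\in\mathcal{C}$. To see this,
take a path in $\mathcal{C}$ from the start of a block in mode $i$ to
$(s,\ell,\nu)$. Every move of player~1 on this path is also allowed in mode
$i$. At the end of a block in mode $i$, she keeps that mode with positive
probability. Player~2 does not see the mode. So the same states, moves, signals
and opponent memory states occur with positive probability with the mode equal
to $i$ throughout.

\smallskip\noindent\emph{Offers.}
Start at a vertex $(s,i,\nu)\in\mathcal{C}$, and follow an infinite path on
which player~1 always passes and the signal is always quiet. We call the
resulting vector $x$ of marks an \emph{offer}, with $x_g=\infty$ if $g$ is
never marked. Pass and quiet always have positive probability. So, by replay,
the marks made in any block played in $\mathcal{C}$, including those of its
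last round, are an initial part of some offer.

Let $x$ be an offer. If $x_g>z_g$, then probing $g$ in round $z_g$ leads to
$\top$. Hence $x\leq z$. In particular all heads get marked, and $x$ has type
$\theta$ because rule~1 never applies. If $y_g<z_g$, then alarm $g$ in round
$y_g$ gives $i'<i$, so a mode below $i$ is entered with positive probability.
Hence
\[
x\leq z\leq y .
\]

\noindent\emph{Case analysis.}
If $P(\theta)=\rej$, then $x=y=z$, so $P(x^i)=\rej$. This is impossible on an
accepting run. So $P(\theta)$ is a head $h$, and $x$ is $z-\mathbf{e}_h$ or
$z$. The type $\theta$ prescribes the parity of $x_h$, so all offers are equal.
\begin{itemize}
\item Suppose that $x=z-\mathbf{e}_h$, so that $y=z$. A penalty requires a
probe of some $g$ in a round $j<z_g$. No mode $\ell\geq i$ makes such a probe.
So $\mathcal{C}$ has no state of priority~1, a contradiction.
\item Suppose that $x=z$. Then $P(x^i)=h$, so $i<n$ and $y=x^{i+1}$. Every
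alarm $g$ in $\mathcal{C}$ comes in a round $j\geq x^{i+1}_g$. So a mode above
$i$ is always followed by a mode above $i$. But at the end of a block in mode
$i$, the mode $i+1$ is entered with positive probability. Thus mode $i$ is not
recurrent, a contradiction.
\end{itemize}
Hence no such class exists, and the controller wins almost surely.
\end{proof}

\begin{lemma}\label{lem-reject}
If $P$ rejects, then some finite-memory strategy of player~2 wins with positive
probability from $s_0$ against all private controllers.
\end{lemma}
\begin{proof}
Let $x^0,\dots,x^n$ be the run of $P$. Player~2 draws $i\in\{0,\dots,n\}$
uniformly at the beginning. In every block he marks each head $g$ in round
$x^i_g$. Suppose that some controller wins almost surely against this strategy.

A \emph{record} is what player~1 observes during a complete block. It consists
of $j\geq0$ quiet passes, followed either by a probe of some $g$ or by a pass
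with alarm $g$. We call it a $(g,j)$-probe or a $(g,j)$-alarm. For memory
states $m,m'$ and a record $\rho$, write $m\xrightarrow{\rho}m'$ if the
controller, started in $m$ and given the signals of $\rho$, plays the moves of
$\rho$ and ends in $m'$ with positive probability.

Let $M_0$ be the set of memory states that can be reached from an initial one
by a nonempty sequence of records. This set is nonempty. All signals are
possible after a pass at $s_0$. So for all $m\in M_0$ and $i\leq n$, the
following event has positive probability:
\begin{quote}
$(*)$\ player~2 has drawn $i$, and a block begins in the track of the type of
$x^i$ with the controller in memory state $m$.
\end{quote}
For $z\in\Nats^k$, call a nonempty set $M'\subseteq M_0$ \emph{$z$-closed} if
the following hold whenever $m\in M'$ and $m\xrightarrow{\rho}m'$:
\begin{enumerate}
\item[(a)] if $\rho$ is a $(g,j)$-probe, then $j\geq z_g$ and $m'\in M'$;
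\item[(b)] if $\rho$ is a $(g,j)$-alarm with $j\geq z_g$, then $m'\in M'$.
\end{enumerate}
The set $M_0$ is $x^0$-closed, since $x^0=0$.

Let $M'$ be $x^i$-closed, and consider the play after $(*)$ with $m\in M'$.
Here $x=x^i$. The marks agree with the type of the track, and by~(a) no probe
comes before its mark. So $\top$ is not reached during the block. The block
ends almost surely, since after all coordinates of $y$ have been passed, each
round ends it with probability at least $1/2$. Among the records that the
controller can produce, those that occur are exactly the probes and the
$(g,j)$-alarms with $j\geq y_g$. As $y\geq x^i$, the next block again begins
with a memory state in $M'$.

So the memory states at the beginnings of blocks form a Markov chain on $M'$.
Let $M''$ be a recurrent class of this chain. If a block that begins in $M''$
could be penalized, then by $(*)$ the controller would lose with positive
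probability. Hence no such block is penalized.

If $i<n$, then $y=x^{i+1}$, and every $(g,j)$-probe from $M''$ has
$j\geq x^{i+1}_g$. Together with the fact that $M''$ is a recurrent class, this
shows that $M''$ is $x^{i+1}$-closed. By induction there is an $x^n$-closed
set. But for $i=n$ every block is penalized, which is a contradiction.
\end{proof}

\medskip\noindent{\bf Undecidability of the $\Almost(\Priv,\FM,\Phi)$ set.}
We combine the three lemmas.

\begin{theorem}\label{theo-undec}
For one-sided game structures with coB\"uchi objectives $\Phi$, the following
hold.
\begin{enumerate}
\item It is undecidable whether $\{s_0\}\in\Almost(\Priv,\FM,\Phi)$.

\item It is undecidable whether player~2 has a finite-memory strategy that wins
with positive probability from $s_0$ against all private controllers.

\item The size of the smallest winning controller in part~1 is not bounded by
any computable function of the game.

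\item There are games in which neither player has a winning strategy in the
sense of parts~1 and~2.
\end{enumerate}
\end{theorem}
\begin{proof}
The properties in parts~1 and~2 exclude each other. By
Lemmas~\ref{lem-accept} and~\ref{lem-reject}, the game $G_P$ has the first
property if $P$ accepts and the second if $P$ rejects. So an algorithm for
either property would contradict Lemma~\ref{lem-machine}.

When both players have finite memory, whether $\Phi$ holds almost surely
depends only on the supports of their distributions. So there are finitely many
relevant strategies of each size. Fixing one of them leaves the other player
with a POMDP. By Theorem~\ref{theo-known} (part~4), we can therefore decide
whether the fixed strategy wins, in the required sense, against all
finite-memory replies. A computable bound on the size would thus decide
part~1, and this proves part~3. If every game had one of the two properties, we
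could decide part~1 by enumerating the strategies of both players. This proves
part~4.
\end{proof}

\section{Conclusion}

In one-sided concurrent parity games, finite memory achieves for almost-sure
winning exactly what bounded strategies achieve. Hiding the memory, or making
it quantum, brings no advantage against an unrestricted opponent. Against a
finite-memory opponent, hiding it brings an advantage that no algorithm can
determine. Two questions remain open here. Our controller uses public
randomness in its memory updates, and we do not know whether deterministic
updates always suffice. We also proved the quantitative collapse only for
POMDPs, and we do not know whether it holds in the presence of an opponent.

\begin{thebibliography}{CDHR07}

\bibitem[AGR24]{AGR24}
A.~Abate, M.~Giacobbe, and D.~Roy.
Stochastic omega-regular verification and control with supermartingales.
In {\em CAV}, 2024.

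\bibitem[BBG08]{BBG08}
C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er.
On decision problems for probabilistic B\"uchi automata.
In {\em FoSSaCS}, 2008.

\bibitem[BGG17]{BGG17}
N.~Bertrand, B.~Genest, and H.~Gimbert.
Qualitative determinacy and decidability of stochastic games with signals.
{\em Journal of the ACM}, 64(5), 2017.

\bibitem[CCT16]{CCT16}
K.~Chatterjee, M.~Chmel\'{\i}k, and M.~Tracol.
What is decidable about partially observable Markov decision processes with
$\omega$-regular objectives.
{\em Journal of Computer and System Sciences}, 82(5), 2016.

\bibitem[CD14]{CD14}
K.~Chatterjee and L.~Doyen.
Games with a weak adversary.
In {\em ICALP}, 2014. arXiv:1404.5453.

\bibitem[CDH10]{CDH10}
J.~Cristau, C.~David, and F.~Horn.
How do we remember the past in randomised strategies?
In {\em GandALF}, 2010. arXiv:1006.1404.

\bibitem[CDHR07]{CDHR07}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
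Algorithms for omega-regular games with imperfect information.
{\em Logical Methods in Computer Science}, 3(3), 2007.

\bibitem[CDNV14]{CDNV14}
K.~Chatterjee, L.~Doyen, S.~Nain, and M.~Y. Vardi.
The complexity of partial-observation stochastic parity games with
finite-memory strategies.
In {\em FoSSaCS}, 2014. arXiv:1401.3289.

\bibitem[Cha11]{Cha11}
K.~Chatterjee.
Bounded rationality in concurrent parity games.
arXiv:1107.2146, 2011.

\bibitem[CHH09]{CHH09}
K.~Chatterjee, T.~A. Henzinger, and F.~Horn.
Finitary winning in $\omega$-regular games.
{\em ACM Transactions on Computational Logic}, 11(1), 2009.

\bibitem[CP71]{CP71}
J.~W. Carlyle and A.~Paz.
Realizations by stochastic finite automata.
{\em Journal of Computer and System Sciences}, 5(1), 1971.

\bibitem[CSZ22]{CSZ22}
K.~Chatterjee, R.~Saona, and B.~Ziliotto.
Finite-memory strategies in POMDPs with long-run average objectives.
{\em Mathematics of Operations Research}, 47(1), 2022.

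\bibitem[CY95]{CY95}
C.~Courcoubetis and M.~Yannakakis.
The complexity of probabilistic verification.
{\em Journal of the ACM}, 42(4), 1995.

\bibitem[dA97]{dA97}
L.~de~Alfaro.
{\em Formal Verification of Probabilistic Systems}.
PhD thesis, Stanford University, 1997.

\bibitem[dAH00]{dAH00}
L.~de~Alfaro and T.~A. Henzinger.
Concurrent omega-regular games.
In {\em LICS}, 2000.

\bibitem[GH82]{GH82}
Y.~Gurevich and L.~Harrington.
Trees, automata, and games.
In {\em STOC}, 1982.

\bibitem[GO10]{GO10}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In {\em ICALP}, 2010.

\bibitem[Min67]{Min67}
M.~L. Minsky.
{\em Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem[MR22]{MR22}
J.~C.~A. Main and M.~Randour.
Different strokes in randomised strategies: revisiting Kuhn's theorem under
finite-memory assumptions.
In {\em CONCUR}, 2022. arXiv:2201.10825.

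\bibitem[NV13]{NV13}
S.~Nain and M.~Y. Vardi.
Solving partial-information stochastic parity games.
In {\em LICS}, 2013.

\end{thebibliography}

\end{document}
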